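\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bS}{{\bf S}}
\newcommand{\bT}{{\bf T}}
\newcommand{\bA}{{\bf A}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bD}{{\bf D}}

\begin{document}
\title[The size and complexity of sparse incomparability]{The size and the complexity of sparse incomparability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Sparse Incomparability Lemma replaces a structure on $n$ elements by a homomorphic preimage of girth $>k$ that maps to the same small targets. Kun showed how to find one in polynomial time. We give an explicit construction that is a first-order reduction. Hence MMSNP and CSP are equivalent under uniform $AC^0$ and logspace reductions. We also prove that the optimal size is $n^{\Theta(k)}$, with a lower bound that already holds for $5$-coloring of graphs. For binary relations we construct structures of size about $n^{3k/4}$, and for $k\in\{2,\dots,7,10,11\}$ we determine the exponent: the optimal size is $n^{\lfloor k/2\rfloor+o(1)}$.
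\end{abstract}

\maketitle

\section{Introduction}

Erd\H os \cite{E} proved that excluding short cycles does not bound the chromatic number. The Sparse Incomparability Lemma extends this from colorings to homomorphisms. Call $\bS'$ a {\it $(t,k)$-sparsifier} of the relational structure $\bS$ if $\bS'$ has girth $>k$, $\bS'\to\bS$, and
\[
\bS\to\bT\iff\bS'\to\bT\qquad\text{for every $\bT$ with at most $t$ elements.}
\]
The lemma says that sparsifiers exist. It has probabilistic proofs by Ne\v{s}et\v{r}il and R\"odl \cite{NR}, Feder and Vardi \cite{FV}, and Ne\v{s}et\v{r}il and Zhu \cite{NZ}. Matou\v{s}ek and Ne\v{s}et\v{r}il derandomized it for graphs (see \cite{K}). Kun \cite{K} gave a deterministic polynomial time algorithm for every finite type. A recent version for orderings is in \cite{KN2}.

Kun's algorithm removes short cycles by a long sequence of local exchanges. If $\bS$ has $n$ elements and the arities are at most $r$, then its output has $O(n^{(r-1)(k+1)+1})$ elements. This leaves two questions. How little computation is needed? And does the exponent have to grow with $k$? We know of no earlier logspace construction and of no earlier lower bound of this kind. We answer both questions. Implied constants may depend on the type and on $t,k,\gamma$, but not on $n$.

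\begin{theorem}\label{FO}(Algorithm)
Fix a finite type $\tau$ with arities at most $r$, and integers $t,k\geq2$. There is an explicit map that assigns to every structure $\bS$ of type $\tau$ on $n$ elements a $(t,k)$-sparsifier with $O(n^{12rk+1})$ elements. This map is a first-order reduction, and each bit of its output depends on at most one bit of its input. In particular, it is computable in uniform $AC^0$ and in logarithmic space.
\end{theorem}

The exponent is optimal up to an absolute constant factor, whatever the running time.

\begin{theorem}\label{lower}
Let $r,k,n\geq2$ and $n\geq 8rk\log_2n$. Let $\tau$ contain a binary and an $r$-ary symbol (a single symbol suffices if $r=2$). There are a structure $\bT$ on five elements, independent of $n$ and $k$, and a structure $\bS\not\to\bT$ on $n$ elements with the following property. If $\bS'$ has girth $>k$, $\bS'\to\bS$ and $\bS'\not\to\bT$, then
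\[
|S'|\geq\Big(\frac{n}{4rk\log_2n}\Big)^{(r-1)\lfloor k/2\rfloor}.
\]
For $r=2$ this also holds for undirected graphs, with $\bT=K_5$.
\end{theorem}

So no bound of the form $g(k)n^{o(k)}$ holds, and a fixed polynomial size can only guarantee bounded girth. For binary relations we lower the exponent in Kun's theorem, in several cases all the way to the bound of Theorem~\ref{lower}.

\begin{theorem}\label{binary}(Algorithm)
Fix a finite type with arities at most two, integers $t,k\geq2$ and $\gamma>0$. For every structure on $n$ elements, a $(t,k)$-sparsifier with $O(n^{\beta+\gamma})$ elements can be constructed in deterministic polynomial time, where
\[
\beta=\begin{cases}\lfloor k/2\rfloor&\text{if }k\in\{2,3,4,5,6,7,10,11\},\\ \frac32\lfloor k/2\rfloor&\text{otherwise.}\end{cases}
\]
\end{theorem}

Let $f(n,k)$ be the least $N$ such that every structure of type $\tau$ on $n$ elements has a $(t,k)$-sparsifier on at most $N$ elements. Theorems~\ref{lower} and \ref{binary} and Kun's bound give the following.

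\begin{corollary}
Let $\tau$ have maximal arity $r$ and contain a binary symbol. Fix $t\geq5$ and $k\geq2$. As $n\to\infty$,
\[
n^{(r-1)\lfloor k/2\rfloor-o(1)}\leq f(n,k)\leq n^{(r-1)(k+1)+1+o(1)}.
\]
If $r=2$, then $f(n,k)\leq n^{3k/4+o(1)}$. If moreover $k\in\{2,\dots,7,10,11\}$, then $f(n,k)=n^{\lfloor k/2\rfloor+o(1)}$.
\end{corollary}

We do not determine the exact exponent in the remaining cases. For $r=2$ the obstacle is the familiar one from the girth problem for graphs: the listed values of $k$ come from generalized polygons. Lemma~\ref{transfer} converts any sufficiently dense family of Ramanujan graphs of large girth with polarities into a better upper bound.

The motivation of \cite{K} was the equivalence of CSP and Monotone Monadic Strict NP. Feder and Vardi proved it for randomized reductions, and Kun for polynomial time reductions. Theorem~\ref{FO} makes it fine enough to preserve membership and hardness for classes inside P, such as L and NL.

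\begin{theorem}\label{MMSNP}
For every MMSNP language $L$ there is a finite set $\mathcal T$ of finite structures such that $L$ and $CSP(\mathcal T)$ have first-order reductions to each other.
\end{theorem}

The construction in Theorem~\ref{FO} follows the plan of Kun's twisted product: a gadget of constant size is combined with a large expander, and the resulting structure is placed over every tuple of $\bS$, twisted by bijections. The new point is that the bijections are written down in advance, using free generators in $SL_2(\mathbb Z)$. Obtaining girth by reducing a free group modulo a prime is Margulis's idea \cite{M}. Theorem~\ref{binary} cuts a Ramanujan graph into one part for each element, an idea sketched by Buci\'c and Davies \cite{BD}. We choose the parts so that degree $n^{1+\gamma}$ is enough.

Section 2 fixes the notation, and Section 3 collects the tools. Theorems~\ref{FO}, \ref{binary} and \ref{lower} are proved in Sections 4, 5 and 6, respectively. Section 7 deals with MMSNP.

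\section{Definitions, notations}

Structures are finite and nonempty. The base set of $\bS$ is $S$, and $R(\bS)$ is the relation that interprets the symbol $R$. A {\it tuple of $\bS$} is a symbol $R$ together with a member of $R(\bS)$. We write $\bS\to\bT$ if there is a homomorphism from $\bS$ to $\bT$. The language $CSP(\mathcal T)$ consists of the structures that map to some member of $\mathcal T$.

The {\it incidence graph} of $\bS$ joins each tuple to each of its coordinates, with multiplicity. A {\it cycle of length $j$} in $\bS$ is a cycle of length $2j$ in the incidence graph, and the {\it girth} is the least length of a cycle. Thus a repeated coordinate is a cycle of length one, and unary tuples lie on no cycle. This agrees with \cite{K}. The {\it density} of a subset is its size divided by the size of the ambient set.

First-order reductions are meant in the usual sense \cite{I}. The input has base set $\{0,\dots,n-1\}$, where $n\geq2$. The elements of the output are coded by sequences of fixed length, and its relations are defined by first-order formulas that may use $<,+,\times$. Such reductions are closed under composition, and they are computable in uniform $AC^0$ and in logspace. Addition and multiplication of numbers bounded by a fixed power of $n$ are first-order definable, and we may quantify over such numbers.

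\section{Hitting relations and free generators}

We only need a one-sided form of the expander relations of \cite{K}.

\begin{definition}
A structure $\bA$ is {\it $\varepsilon$-hitting} if $R(\bA)$ meets $X_1\times\dots\times X_s$ for every $s$-ary symbol $R$ and all $X_1,\dots,X_s\subseteq A$ of density at least $\varepsilon$.

A surjective homomorphism $\pi:\bS'\to\bS$ is {\it $t$-hitting} if the following holds for every tuple $(v_1,\dots,v_s)\in R(\bS)$: whenever each $X_i$ has density at least $1/t$ in $\pi^{-1}(v_i)$, the relation $R(\bS')$ meets $X_1\times\dots\times X_s$.
\end{definition}

The next two lemmas are standard, see \cite{FV,K}. We include their short proofs.

\begin{lemma}\label{majority}
If $\pi:\bS'\to\bS$ is $t$-hitting and $|T|\leq t$, then $\bS\to\bT$ iff $\bS'\to\bT$.
\end{lemma}

\begin{proof}
One direction is composition with $\pi$. For the other, let $\varphi:\bS'\to\bT$ be a homomorphism, and let $\psi(v)$ be a most frequent value of $\varphi$ on $\pi^{-1}(v)$. Given $(v_1,\dots,v_s)\in R(\bS)$, put $X_i=\pi^{-1}(v_i)\cap\varphi^{-1}(\psi(v_i))$. Some tuple of $R(\bS')$ lies in $\prod_i X_i$, and $\varphi$ maps it to $(\psi(v_1),\dots,\psi(v_s))$. So $\psi$ is a homomorphism.
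\end{proof}

\begin{lemma}\label{gadget}
For every finite type, every $k$ and every $\varepsilon>0$ there is an $\varepsilon$-hitting structure of girth $>k$.
\end{lemma}

\begin{proof}
Take $b$ elements, with $b$ large, and put $\theta=1/(2k)$. Let the unary relations be full. For $s\geq2$, put each $s$-tuple with distinct coordinates into each $s$-ary relation independently, with probability $b^{1-s+\theta}$. The expected number of cycles of length at most $k$ is $O(b^{k\theta})=O(\sqrt b)$. Each of the $2^{O(b)}$ boxes $\prod_iX_i$ in the definition contains $\Omega(b^{1+\theta})$ tuples of the relation in expectation. By the Chernoff bound it contains fewer than $b$ with probability $\exp(-\Omega(b^{1+\theta}))$. Hence in some outcome every box contains at least $b$ tuples and there are fewer than $b$ short cycles. Delete one tuple from each short cycle.
\end{proof}

By Sanov's theorem, the matrices $U=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $V=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ generate a free group of rank two. Therefore the matrices
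\[
g_j=U^jVU^{-j}=\begin{pmatrix}1+4j&-8j^2\\2&1-4j\end{pmatrix},\qquad j=0,1,2,\dots,
\]
are free generators of a subgroup of $SL_2(\mathbb Z)$. The maximal absolute row sum is a submultiplicative norm, and $g_j^{\pm1}$ has norm at most $8(j+1)^2$.

Let $F_0=\langle g_0,g_1\rangle$, and let $W_L\subseteq F_0$ be the set of products of at most $L$ factors from $\{g_0^{\pm1},g_1^{\pm1}\}$. Integer matrices act on $SL_2(\mathbb F_p)$ by right multiplication modulo $p$.

\begin{lemma}\label{BG}
For every $\delta>0$ there are $L$ and $p_0$ such that, for every prime $p\geq p_0$ and every $Z\subseteq SL_2(\mathbb F_p)$ of density at least $\delta$, the set $ZW_L$ has density greater than $1-\delta$.
\end{lemma}

\begin{proof}
Bourgain and Gamburd \cite[Theorem 1]{BG} proved that if a finite set generates a non-elementary subgroup of $SL_2(\mathbb Z)$, then the corresponding Cayley graphs of $SL_2(\mathbb F_p)$ are expanders for large $p$. This applies to $\{g_0,g_1\}$. So there is $c>0$ such that $|ZW_1|\geq(1+c)|Z|$ whenever $p\geq p_0$ and $Z$ has density at most $1/2$. Choose $L'$ with $(1+c)^{L'}\delta>1/2$. If $Z$ and $Z'$ have density at least $\delta$, then $ZW_{L'}$ and $Z'W_{L'}$ have density greater than $1/2$, so they intersect. Thus $ZW_{2L'}$ meets every set of density at least $\delta$.
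\end{proof}

\section{Construction of sparsifiers by a free twist}

This section contains the proof of Theorem~\ref{FO}. First we choose the data that do not depend on the input. Apply Lemma~\ref{BG} with $\delta=1/(2tr)$ and put $W=W_L$. Form a new type with an $s$-ary symbol $R_y$ for every $s$-ary $R\in\tau$ and every $y\in W^s$. By Lemma~\ref{gadget}, fix a $\frac1{2t}$-hitting structure $\bA$ of this type with girth $>k$.

Now let $S=\{0,\dots,n-1\}$. A {\it potential tuple} is $e=(R;v_1,\dots,v_s)$, where $R\in\tau$ is $s$-ary and $v_1,\dots,v_s\in S$. Consider the triples $(e,i,\alpha)$, where $e$ is a potential tuple, $i$ is one of its positions and $\alpha\in A$. Give them distinct numbers in an interval $[2,Q]$ with $Q=O(n^r)$, by reading $v_1,\dots,v_s$ as digits in base $n$ and appending a code of bounded length for $(R,i,\alpha)$. Put $h(e,i,\alpha)=g_j$, where $j$ is the number of the triple. Let
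\[
P=\big(8(Q+1)^2\cdot32^L\big)^{2k},
\]
let $p$ be the least prime greater than $\max\{P+1,p_0\}$, and put $\Gamma=SL_2(\mathbb F_p)$.

The base set of $\bS'$ is $S\times A\times\Gamma$. For every tuple $e=(R;v_1,\dots,v_s)$ of $\bS$, every $y\in W^s$, every $a\in R_y(\bA)$ and every $x\in\Gamma$, we put the tuple
\begin{equation}\label{tuple}
\Big(\big(v_i,\;a_i,\;x\,y_i\,h(e,i,a_i)\big)\Big)_{i=1}^s
\end{equation}
into $R(\bS')$. The first projection $\pi:\bS'\to\bS$ is a surjective homomorphism.

\begin{lemma}\label{hit}
The homomorphism $\pi$ is $t$-hitting.
\end{lemma}

\begin{proof}
Fix a tuple $e=(R;v_1,\dots,v_s)$ of $\bS$ and sets $X_i\subseteq\pi^{-1}(v_i)$ of density at least $1/t$. For $z\in\Gamma$ put
\[
X_i(z)=\{\alpha\in A:(v_i,\alpha,z\,h(e,i,\alpha))\in X_i\}.
\]
The map $(\alpha,z)\mapsto(\alpha,z\,h(e,i,\alpha))$ is a bijection, so the average density of $X_i(z)$ is at least $1/t$. Hence the set $Y_i$ of those $z$ for which $X_i(z)$ has density at least $\frac1{2t}$ has density at least $\frac1{2t}$ in $\Gamma$.

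By Lemma~\ref{BG} each $Y_iW$ has density greater than $1-1/r$, so these $s\leq r$ sets have a common element $x$. As $W=W^{-1}$, there is $y\in W^s$ with $xy_i\in Y_i$ for every $i$. Since $\bA$ is hitting, some $a\in R_y(\bA)$ has $a_i\in X_i(xy_i)$ for every $i$. The tuple (\ref{tuple}) then lies in $\prod_iX_i$.
\end{proof}

\begin{lemma}\label{girth}
The girth of $\bS'$ is greater than $k$.
\end{lemma}

\begin{proof}
The tuples of $\bA$ have no repeated coordinates, so neither do those of $\bS'$. Suppose that $f_1,c_1,\dots,f_b,c_b$ is a cycle with $2\leq b\leq k$, where the element $c_u$ lies in the tuples $f_u$ and $f_{u+1}$. Indices are taken modulo $b$. Let $f_u$ be given by the parameters $e_u,y^u,a^u,x_u$ in (\ref{tuple}). Let $\alpha_u$ be the $A$-coordinate of $c_u$, and let $c_u$ occupy position $i_u$ in $f_u$ and position $i'_u$ in $f_{u+1}$. Put
\[
H_u=h(e_u,i_u,\alpha_u),\qquad H'_u=h(e_{u+1},i'_u,\alpha_u).
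\]
Comparing the two expressions for $c_u$ gives
\begin{equation}\label{meet}
x_u\,y^u_{i_u}H_u=x_{u+1}\,y^{u+1}_{i'_u}H'_u\qquad\text{in }\Gamma.
\end{equation}
The product of the elements $x_u^{-1}x_{u+1}$ is the identity. So the integer matrix
\[
w=\prod_{u=1}^b y^u_{i_u}\,H_u\,(H'_u)^{-1}\,(y^{u+1}_{i'_u})^{-1}
\]
is congruent to $I$ modulo $p$. Its norm is at most $P<p-1$, so $w=I$. We show that this is impossible in the free group.

Call $u$ {\it inner} if $H_u$ and $H'_u$ are the same free generator, that is, if $(e_u,i_u)=(e_{u+1},i'_u)$. Otherwise call $u$ {\it crossing}.

\smallskip
{\bf Claim:} If $u<u'\leq u+b$ and all indices strictly between $u$ and $u'$ are inner, then $\alpha_u\neq\alpha_{u'}$.
\smallskip

Consider the walk $\alpha_u,a^{u+1},\alpha_{u+1},\dots,a^{u'},\alpha_{u'}$ in the incidence graph of $\bA$. It does not turn back at a tuple $a^j$, because $c_{j-1}$ and $c_j$ occupy different positions of $f_j$. Suppose that it turns back at $\alpha_j$, where $u<j<u'$. Then $a^j$ and $a^{j+1}$ are the same tuple of $\bA$. In particular they have the same symbol, so $y^j=y^{j+1}$. Since $j$ is inner, we have $e_j=e_{j+1}$ and $i_j=i'_j$, and (\ref{meet}) gives $x_j=x_{j+1}$. Hence $f_j=f_{j+1}$, a contradiction. So the walk is non-backtracking. It has at most $2k$ edges and $\bA$ has girth $>k$, so it is a path. This proves the Claim.

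Since $\alpha_u=\alpha_{u+b}$, the Claim shows that there are at least two crossing indices. Cancel the factors $H_u(H'_u)^{-1}$ for the inner indices. Then $w$ is conjugate to
\[
\prod_{u\text{ crossing}}H_u(H'_u)^{-1}z_u,\qquad\text{where }z_u\in F_0.
\]
Here $H_u\neq H'_u$. If $u'$ is the next crossing index after $u$, then $H'_u\neq H_{u'}$ by the Claim. All these letters are free generators $g_j$ with $j\geq2$. So none of them cancels, even when some $z_u$ is trivial, and $w\neq I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{FO}]
By Lemmas~\ref{majority}, \ref{hit} and \ref{girth}, the structure $\bS'$ is a $(t,k)$-sparsifier of $\bS$. Bertrand's postulate gives $p=O(n^{4rk})$, so $|S'|\leq n|A|p^3=O(n^{12rk+1})$.

The sequence $((v_i,a_i,z_i))_{i=1}^s$ is in $R(\bS')$ iff both of the following hold.
\begin{enumerate}
\item $e=(R;v_1,\dots,v_s)$ is a tuple of $\bS$.
\item For some $y\in W^s$ we have $a\in R_y(\bA)$, and the $s$ matrices $z_i\,h(e,i,a_i)^{-1}y_i^{-1}$ are congruent modulo $p$.
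\end{enumerate}
Condition (1) is one bit of the input. Condition (2) does not involve the input relations. The objects $W$ and $\bA$ are fixed, the entries of $h(e,i,a_i)$ are given by polynomials, and all numbers involved are bounded by a fixed power of $n$. So the prime $p$, the set $\Gamma$ and condition (2) are first-order definable. If the output is required to have all sequences of a given length as its base set, we keep the unused sequences as isolated elements. This affects neither the girth nor the existence of homomorphisms.
\end{proof}

\section{Smaller sparsifiers for binary relations}

In this section graphs may have loops, and a loop contributes $1$ to the adjacency matrix and to the degree. Cycles of graphs have length at least three.

\begin{definition}
A {\it $k$-host} of degree $d$ is a $d$-regular graph with no cycle of even length at most $k$, whose eigenvalues, apart from one copy of $d$, have absolute value at most $2\sqrt d$.
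\end{definition}

For an arbitrary partition into $m$ equal parts, the Expander Mixing Lemma is useful only if $d$ is of order $m^2$ or more. A carefully chosen partition needs much less.

\begin{lemma}\label{split}(Algorithm)
Fix $t$ and $\eta,c>0$. Let $m$ be a sufficiently large power of two, and let $G$ be a host of degree $d\geq m^{1+\eta}$ on $N\leq m^c$ vertices. In time polynomial in $m$ we can partition the vertices into nonempty sets $V_1,\dots,V_m$ such that, for $u\neq v$, any $X\subseteq V_u$ and $Y\subseteq V_v$ of density at least $1/t$ are joined by an edge.
\end{lemma}

\begin{proof}
Put $K=d/m$, so $N/m\geq K\geq m^\eta$. Let $M$ be the adjacency matrix with $d/N$ subtracted from every entry. Its spectral norm satisfies $\|M\|\leq2\sqrt d$. Let $M_{uv}$ be the submatrix with rows $V_u$ and columns $V_v$. Fix an integer $h\geq2(c+3)/\eta$. It is enough to achieve
\begin{equation}\label{good}
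|V_u|\geq\frac N{2m},\qquad \operatorname{tr}\big((M_{uv}M_{uv}^{\top})^h\big)<\Big(\frac K{2t}\Big)^{2h}\qquad\text{for all }u\neq v.
\end{equation}
Indeed, the second condition gives $\|M_{uv}\|<K/(2t)$. If no edge joined $X$ and $Y$, we would have $\|M_{uv}\|\geq\frac dN\sqrt{|X||Y|}\geq K/(2t)$.

First assign the vertices to the parts uniformly and independently, and fix $u\neq v$. Except with probability $(N+1)e^{-K/3}$, we have $|V_u|\leq2N/m$ and every vertex has at most $2K$ neighbors in $V_u$. Condition on such a set $V_u$. Let $\zeta_y$ be the column $y$ of $M$, restricted to the rows in $V_u$. Then
\[
\|\zeta_y\|^2\leq2K+\frac{2N}m\cdot\frac{d^2}{N^2}\leq4K,\qquad M_{uv}M_{uv}^\top=\sum_{y\in V_v}\zeta_y\zeta_y^\top .
\]
Each $y\notin V_u$ belongs to $V_v$ independently with probability $1/(m-1)$. So the expectation of this sum has norm at most $4d/(m-1)\leq8K$.

We use the matrix Chernoff bound \cite[Section 5]{Tr}. It concerns a sum of independent positive semidefinite matrices of order at most $N$ and norm at most $\rho$, whose expectation has norm at most $\mu$. For $s\geq e\mu$, it states that the sum has norm at least $s$ with probability at most $N(e\mu/s)^{s/\rho}$. In our case,
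\[
\Pr\big(\|M_{uv}\|^2\geq K^{3/2}\big)\leq(N+1)e^{-K/3}+N\big(8e/\sqrt K\big)^{\sqrt K/4}.
\]
This decays faster than any power of $m$, and $\|M_{uv}\|^2\leq4m^c$ always holds. Hence, for large $m$,
\[
\mathbb E\operatorname{tr}\big((M_{uv}M_{uv}^\top)^h\big)\leq2NK^{3h/2}.
\]
The usual bound on binomial moments gives $\mathbb E(|V_u|-N/m)^{2h}=O((N/m)^h)$.

Both expectations are sums of terms that involve at most $2h$ vertices. So they do not change if the assignment is only $2h$-wise independent. For such an assignment, Markov's inequality shows that each condition in (\ref{good}) fails with probability $O(NK^{-h/2})=O(m^{-3})$. There are at most $m^2$ conditions, so some assignment satisfies all of them.

Finally, identify the vertices with distinct elements of a field of characteristic two and size between $N$ and $2N$. Take the first $\log_2m$ bits of the values of a random polynomial of degree less than $2h$. This is a uniform $2h$-wise independent assignment with polynomially many outcomes. We test (\ref{good}) for each of them in rational arithmetic.
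\end{proof}

\begin{lemma}\label{transfer}
Fix $k\geq4$ and $\beta\geq1$. Suppose that for every $D$ we can construct, in time polynomial in $D$, a $k$-host of degree at least $D$ on $O(D^\beta)$ vertices. Then the conclusion of Theorem~\ref{binary} holds with this $\beta$.
\end{lemma}

\begin{proof}
Fix a $\frac1t$-hitting structure $\bA$ of the given type with girth $>k$, and let $\bB$ be the direct product $\bS\times\bA$. The projection $\bB\to\bS$ is $t$-hitting. The projection to $\bA$ shows three more things: no tuple of $\bB$ has a repeated coordinate, no two binary tuples of $\bB$ lie on the same pair of elements, and the underlying graph of $\bB$ has no odd closed walk of length at most $k$.

Let $m=O(n)$ be a sufficiently large power of two with $m\geq|B|$, and put $\eta=\gamma/\beta$. Construct a $k$-host $G$ of degree at least $m^{1+\eta}$ on $O(n^{\beta+\gamma})$ vertices, and partition it by Lemma~\ref{split}. Give each $u\in B$ its own part $V_u$, and discard the other parts.

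Define $\bS'$ on the remaining vertices as follows. If $(u,v)\in R(\bB)$, then put $(x,y)$ into $R(\bS')$ for every edge $xy$ of $G$ with $x\in V_u$ and $y\in V_v$. If $u$ is in a unary relation, then put all of $V_u$ into that relation. The map that sends $V_u$ to $u$ is a $t$-hitting homomorphism $\bS'\to\bB$. By two applications of Lemma~\ref{majority}, the structures $\bS'$ and $\bS$ have the same targets of size at most $t$.

No loop of $G$ is used, and each edge carries at most one tuple. So every cycle of $\bS'$ is a cycle of $G$. An even one has length $>k$ because $G$ is a $k$-host. An odd one has length $>k$ because it maps to an odd closed walk in $\bB$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{binary}]
For $k\leq3$, the product $\bS\times\bA$ above is already a sparsifier with $O(n)$ elements. For $k\geq4$ we have to supply hosts.

A {\it polarity} of a connected $d$-regular bipartite graph $H$ is an automorphism $\iota$ of order two that exchanges the sides. Given a polarity, define a graph $G$ on one side by joining $x$ to $y$ if $x$ is adjacent to $\iota(y)$ in $H$. Then $H$ is the bipartite double cover of $G$. So every even cycle of $G$ lifts to a cycle of the same length, and the spectrum of $H$ consists of the eigenvalues of $G$ and their negatives. Thus $G$ is a $k$-host provided that $H$ has girth $>k$ and its eigenvalues other than $\pm d$ have absolute value at most $2\sqrt d$.

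The classical generalized $g$-gons of order $q$ have explicit polarities in the following cases: $g=3$ and $q$ is any prime power; $g=4$ and $q=2^{2j+1}$; $g=6$ and $q=3^{2j+1}$ (see \cite{LUW,VM}). Their incidence graphs are $(q+1)$-regular, have girth $2g$, and have $1+q+\dots+q^{g-1}$ vertices on each side. Their nontrivial eigenvalues have absolute value at most $2\sqrt q$ \cite{Ta}. This gives $(2g-1)$-hosts with $\beta=g-1$, which covers $k=4,5,6,7,10,11$.

For general $k\geq4$ put $\ell=\lfloor k/2\rfloor$. Choose primes $p,q\equiv1\pmod4$ with $D\leq p=O(D)$ and $2p^{\ell/2}\leq q=O(p^{\ell/2})$. We use the following facts about the graph $X^{p,q}$ of Lubotzky, Phillips and Sarnak \cite{LPS}. It is a connected $(p+1)$-regular Cayley graph whose nontrivial eigenvalues have absolute value at most $2\sqrt p$. It is either a non-bipartite graph on $PSL_2(\mathbb F_q)$, or a bipartite graph on $PGL_2(\mathbb F_q)$ whose sides are the cosets of $PSL_2(\mathbb F_q)$. A cycle of length $j$ yields a non-real integer quaternion of norm $p^j$ whose imaginary coordinates are divisible by $q$.

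The girth estimate of \cite{LPS} for the bipartite case applies to even cycles in both cases. Indeed, take a cycle of length $2j$, and let $x_0$ be the real part of its quaternion. Then $q^2$ divides $(p^j-x_0)(p^j+x_0)$. The two factors are positive and their sum is prime to $q$. So $q^2$ divides one of them, whence $q^2<2p^j$ and $j>\ell$.

Thus $X^{p,q}$ is itself a $k$-host in the non-bipartite case. In the bipartite case we take its edges to be right multiplications. Then left multiplication by $\left(\begin{smallmatrix}0&\nu\\1&0\end{smallmatrix}\right)$, where $-\nu$ is a non-square, is a polarity. Either way we get a $k$-host on at most $q^3=O(D^{3\ell/2})$ vertices. Lemma~\ref{transfer} completes the proof.
\end{proof}

Graphs of fixed degree with larger girth than those of \cite{LPS} have recently been reported, see \cite[Lemma 5]{KR}. We have not checked whether they yield hosts.

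\section{The lower bound}

We build a structure in which a contradiction propagates along a path, and the route of this path can be chosen in very many ways. A preimage that does not map to $\bT$ must contain a path for every route. Large girth limits the number of paths.

Let $E$ be the binary symbol and $R$ the $r$-ary one, with $R=E$ if $r=2$. All other relations will be empty. Let $T=\{0,1,2,3,4\}$. We call $0,1,2$ {\it active} colors and regard them as residues modulo $3$. We call $3$ and $4$ {\it idle}. Put
\begin{align*}
E(\bT)&=\{(a,b):a\neq b\},\\
R(\bT)&=\{(a,b,c_1,\dots,c_{r-2}):a\neq b\text{ or some }c_h\text{ is idle}\}.
\end{align*}
For integers $q\geq2$ and $m\geq1$ we define $\bS$ in four steps.

\smallskip
{\bf Palette.} Take elements $p_0,\dots,p_4$ with $(p_a,p_b)\in E$ for $a<b$. If $r\geq3$, add $(p_0,p_0,p_c,\dots,p_c)$ to $R$ for $c=3,4$. Every homomorphism to $\bT$ is injective on the palette, and if $r\geq3$ it gives $p_3$ and $p_4$ idle colors. So after composing with an automorphism of $\bT$, it maps each $p_c$ to $c$. To give an element $x$ the {\it list} $\Lambda\subseteq T$ means to add $(x,p_c)$ to $E$ for every $c\notin\Lambda$.

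\smallskip
{\bf Blocks.} Take disjoint sets of size $q$: the {\it main} blocks $B_0,\dots,B_m$ and the {\it side} blocks $B_{j,h}$ for $1\leq j\leq m$ and $1\leq h\leq r-2$. The idle color of $B_j$ and of $B_{j,h}$ is $u_j$, where $u_j=3$ for even $j$ and $u_j=4$ for odd $j$. In $B_j$ we call the active color $j$ {\it cold} and the active color $j+1$ {\it hot}. The elements of $B_j$ get the list consisting of $u_j$, the cold color and the hot color, except that the cold color is omitted for $j=0$ and the hot color is omitted for $j=m$. The elements of $B_{j,h}$ get the list $\{0,u_j\}$.

\smallskip
{\bf Selectors.} For each block $\{v_1,\dots,v_q\}$, with idle color $u$, add a path $z_1,y_1,z_2,\dots,y_{q-1},z_q$ of $E$-tuples on new elements, and add the $E$-tuples $(v_i,z_i)$. Each $y_i$ has the list $\{0,1\}$. The element $z_1$ has the list $\{0,u\}$, the element $z_q$ has the list $\{1,u\}$, and the other $z_i$ have the list $\{0,1,u\}$.

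If every $v_i$ had color $u$, the path would alternate between $0$ and $1$ and have different colors at its ends. This is impossible, as its length is even. So every block contains an active element. On the other hand, for every $s$ the selector has the following {\it standard coloring}:
\[
z_i\mapsto\begin{cases}0&i<s,\\u&i=s,\\1&i>s,\end{cases}
\qquad
y_i\mapsto\begin{cases}1&i<s,\\0&i\geq s.\end{cases}
\]
It is compatible with the color $u$ on each $v_i$ with $i\neq s$, and with every active color on $v_s$.

\smallskip
{\bf Steps.} For $1\leq j\leq m$, put all of $B_{j-1}\times B_j\times B_{j,1}\times\dots\times B_{j,r-2}$ into $R$. These are the tuples of {\it step $j$}.

\smallskip
There are $1+(r-1)m\leq rm$ blocks, so $|S|\leq3qrm+5$.

\begin{lemma}\label{unsat}
$\bS\not\to\bT$.
\end{lemma}

\begin{proof}
Suppose that there is a homomorphism, and normalize it on the palette. Choose an active element in each block. The tuple of step $j$ on the chosen elements forces different colors on the elements chosen from $B_{j-1}$ and $B_j$. The hot color of $B_{j-1}$ is the cold color of $B_j$. So if the first of these elements is hot, then so is the second. The element of $B_0$ is hot, hence so is the element of $B_m$. This contradicts its list.
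\end{proof}

Now let $\pi:\bS'\to\bS$ be a homomorphism. A {\it route} $\sigma$ selects one element from each block, and thereby one tuple from each step. A {\it $\sigma$-path of length $j$} is a sequence $x_0,e_1,x_1,\dots,e_j,x_j$ such that $\pi(x_0)$ is the selected element of $B_0$ and, for $1\leq i\leq j$, the tuple $e_i\in R(\bS')$ has $x_{i-1},x_i$ as its first two coordinates and $\pi(e_i)$ is the selected tuple of step $i$.

\begin{lemma}\label{route}
If $\bS'\not\to\bT$, then for every route $\sigma$ there is a $\sigma$-path of length $m$.
\end{lemma}

\begin{proof}
Suppose that there is none for $\sigma$. We color each $x\in S'$ as follows.
\begin{enumerate}
\item If $\pi(x)=p_c$, then $x$ gets the color $c$.
\item If $\pi(x)$ is in a selector, then $x$ gets the color of $\pi(x)$ in the standard coloring for the selected element of that block.
\item If $\pi(x)$ is an unselected element of a block, then $x$ gets the idle color of that block.
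\item If $\pi(x)$ is the selected element of a side block, then $x$ gets the color $0$.
\item If $\pi(x)$ is the selected element of $B_j$, then $x$ is hot if a $\sigma$-path of length $j$ ends at $x$, and cold otherwise.
\end{enumerate}
No element over $B_0$ is cold, and by assumption no element over $B_m$ is hot. So the tuples over the palette, the lists and the selectors are preserved.

Consider a tuple $(x,x',\dots)$ over step $j$. If one of its side coordinates lies over an unselected element, then that coordinate is idle and the tuple is preserved. If $x$ or $x'$ lies over an unselected element, then their colors differ, because $u_{j-1}\neq u_j$. In the remaining case the tuple lies over the selected tuple. If $x$ is hot, then its $\sigma$-path extends to $x'$, and the two colors are $j$ and $j+1$. If $x$ is cold, then it has the color $j-1$, while $x'$ has the color $j$ or $j+1$. In both cases the colors differ modulo $3$. Hence $\bS'\to\bT$.
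\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Put
\[
\ell=\lfloor k/2\rfloor,\qquad J=\lfloor\log_2n\rfloor,\qquad m=\ell J,\qquad q=\Big\lfloor\frac{n-5}{3rm}\Big\rfloor,
\]
and let $\kappa=n/(rk\log_2n)\geq8$. The hypothesis implies $n\geq256$, so $q\geq0.65\kappa-1\geq\kappa/2$. Take the structure $\bS$ defined above, and add isolated elements until it has $n$ elements. Lemmas~\ref{unsat} and \ref{route} still hold, since elements over the new ones can be colored arbitrarily.

Let $\bS'$ be as in the theorem, and put $N=|S'|$. There are $q^{1+(r-1)m}$ routes, and each has a path of length $m$ by Lemma~\ref{route}. A path determines its route through $\pi$, so these paths are distinct.

Each of them is a path in the incidence graph of $\bS'$, because its elements lie over different blocks and its tuples over different steps. Two different segments with $\ell$ tuples each and the same endpoints would contain a cycle of $\bS'$ of length at most $2\ell\leq k$. Therefore each path is determined by the $J+1$ elements $x_0,x_\ell,\dots,x_{J\ell}$. Hence $N^{J+1}\geq q^{(r-1)\ell J}$. Since $q\leq n<2^{J+1}$, we obtain
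\[
N\geq\big(q\cdot q^{-1/(J+1)}\big)^{(r-1)\ell}\geq(q/2)^{(r-1)\ell}\geq(\kappa/4)^{(r-1)\ell}.
\]

If $r=2$, then $\bT=K_5$ and $\bS$ is an orientation of a simple graph. An undirected graph with a homomorphism to this graph inherits an orientation that maps to $\bS$. This gives the last assertion.
\end{proof}

\section{CSP vs MMSNP}

We need the reductions of Feder and Vardi \cite{FV} in the explicit form given by Kun and Ne\v{s}et\v{r}il \cite[Section 6]{KN}. Let $\bB_1,\dots,\bB_s$ be structures of type $\tau$ with numbered elements, and let the type $\tau'$ have a symbol $R_i$ of arity $|B_i|$ for each $i$. We define two maps, both of which keep the base set.

For a structure $\bS$ of type $\tau$, let $\Psi(\bS)$ be the structure of type $\tau'$ in which $R_i$ is the set of homomorphisms $\bB_i\to\bS$. For a structure $\bD$ of type $\tau'$, let $\Theta(\bD)$ be the structure of type $\tau$ obtained by placing the tuples of $\bB_i$ on each member of $R_i(\bD)$.

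\begin{theorem}[\cite{FV,KN}]\label{FV}
For every MMSNP language $L$ of type $\tau$ there are structures $\bB_1,\dots,\bB_s$, a finite set $\mathcal T$ of structures of type $\tau'$ and an integer $k$ such that
\begin{enumerate}
\item $\bS\in L$ iff $\Psi(\bS)\in CSP(\mathcal T)$;
\item if $\bD$ has girth $>k$, then $\bD\in CSP(\mathcal T)$ iff $\Theta(\bD)\in L$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{MMSNP}]
The maps $\Psi$ and $\Theta$ are defined by existential positive formulas, so they are first-order. The map $\Psi$ reduces $L$ to $CSP(\mathcal T)$.

For the converse, we may assume that $k\geq2$. Choose $t\geq2$ at least as large as every member of $\mathcal T$, and let $\bD'$ be the $(t,k)$-sparsifier of $\bD$ given by Theorem~\ref{FO}. Then
\[
\bD\in CSP(\mathcal T)\iff\bD'\in CSP(\mathcal T)\iff\Theta(\bD')\in L.
\]
The map $\bD\mapsto\Theta(\bD')$ is a composition of two first-order reductions.
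\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} J. Bourgain, A. Gamburd, Uniform expansion bounds for Cayley graphs of $SL_2(\mathbb F_p)$, Ann. of Math. 167 (2008), 625--642.

\bibitem{BD} M. Buci\'c, J. Davies, Geometric graphs with exponential chromatic number and arbitrary girth, arXiv:2312.06898.

\bibitem{E} P. Erd\H os, Graph theory and probability, Canad. J. Math. 11 (1959), 34--38.

\bibitem{FV} T. Feder, M. Y. Vardi, The computational structure of monotone monadic SNP and constraint satisfaction: a study through Datalog and group theory, SIAM J. Comput. 28 (1998), 57--104.

\bibitem{I} N. Immerman, Descriptive Complexity, Springer, 1999.

\bibitem{KR} A. Kadria, L. Roditty, A tight space lower bound for pivot-based distance oracles, arXiv:2610.29624.

\bibitem{K} G. Kun, Constraints, MMSNP and expander relational structures, Combinatorica 33 (2013), 335--347; arXiv:0706.1701.

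\bibitem{KN} G. Kun, J. Ne\v{s}et\v{r}il, Forbidden lifts (NP and CSP for combinatorialists), European J. Combin. 29 (2008), 930--945; arXiv:0706.1704.

\bibitem{KN2} G. Kun, J. Ne\v{s}et\v{r}il, Dichotomy for orderings?, arXiv:2504.13268.

\bibitem{LUW} F. Lazebnik, V. A. Ustimenko, A. J. Woldar, Polarities and $2k$-cycle-free graphs, Discrete Math. 197/198 (1999), 503--513.

\bibitem{LPS} A. Lubotzky, R. Phillips, P. Sarnak, Ramanujan graphs, Combinatorica 8 (1988), 261--277.

\bibitem{M} G. A. Margulis, Explicit constructions of graphs without short cycles and low density codes, Combinatorica 2 (1982), 71--78.

\bibitem{NR} J. Ne\v{s}et\v{r}il, V. R\"odl, Chromatically optimal rigid graphs, J. Combin. Theory Ser. B 46 (1989), 133--141.

\bibitem{NZ} J. Ne\v{s}et\v{r}il, X. Zhu, On sparse graphs with given colorings and homomorphisms, J. Combin. Theory Ser. B 90 (2004), 161--172.

\bibitem{Ta} R. M. Tanner, Explicit concentrators from generalized $N$-gons, SIAM J. Algebraic Discrete Methods 5 (1984), 287--293.

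\bibitem{Tr} J. A. Tropp, User-friendly tail bounds for sums of random matrices, Found. Comput. Math. 12 (2012), 389--434.

\bibitem{VM} H. Van Maldeghem, Generalized Polygons, Birkh\"auser, 1998.

\end{thebibliography}

\end{document}
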